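\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\sO}{\mathcal O}
\newcommand{\sD}{\mathcal D}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sV}{\mathcal V}
\newcommand{\bC}{\mathbf C}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\title[Betti numbers of K3 carpets in small characteristic]
{Betti Numbers of K3 Carpets and Unions of Scrolls in Small Characteristic}
\author{Claude}
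\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give closed formulas for the extra syzygies that K3 carpets and K3 unions of
scrolls acquire in positive characteristic. They determine the whole Betti table
of the carpets $X(a,a)$ and $X(a,a+1)$ in every characteristic $p>(a+1)/2$, and
the middle Betti number of a non-resonant union of scrolls $X_e(a,a)$ in every
characteristic $p>\sqrt a$. The proof expresses the syzygies as Ext groups
between representations of $SL_2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\FF$ be an algebraically closed field of characteristic $p>0$, let
$2\le a\le b$, and put $g=a+b+1$. Given $e=(e_1,e_2)\in\FF^2$ with $e_2\ne0$,
let $X_e(a,b)\subset\PP^g$ be the scheme defined by the equations of the rational
normal curves in the variables $x_0,\dots,x_a$ and $y_0,\dots,y_b$, together with
the quadrics
$$
x_{i+2}y_j-e_1x_{i+1}y_{j+1}+e_2x_iy_{j+2}
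\qquad(0\le i\le a-2,\ 0\le j\le b-2).
$$
Write $t$ for the ratio of the roots of $T^2-e_1T+e_2$. Eisenbud and Schreyer
\cite[Theorem 3.2]{ES} proved that $X_e(a,b)$ is an arithmetically Gorenstein
surface with trivial canonical module. It is the K3 carpet $X(a,b)$ of \cite{GP}
if $t=1$, and a union of two rational normal scrolls otherwise. By duality and
the Hilbert function, its Betti numbers satisfy
\begin{equation}\label{duality}
\begin{aligned}
\beta_{g-2-i,\,g-1-i}&=\beta_{i,i+2},\\
\beta_{i+1,i+2}&=\beta_{i,i+2}+(i+1)\binom{g-2}{i+2}-(g-2-i)\binom{g-2}{i-1}.
\end{aligned}
\end{equation}

The analogue of Green's conjecture predicts $\beta_{i,i+2}=0$ for $i<a$. Two
sources of failure were found in \cite{ES}. The first is \emph{resonance}. Let
$k\ge2$ be the least integer with $1+t+\dots+t^{k-1}=0$, and $k=\infty$ if there
is none. We call $k$ the \emph{order} of the surface; a carpet has order $p$.
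If $k<a$, the surface lies on a scroll of dimension $2k$, which contributes to
$\beta_{i,i+2}$ from $i=2k-2$ on; see \cite[Theorem 4.12]{ES}. The second source
is the characteristic itself, and it is present even for general $e$.

Eisenbud and Schreyer computed all Betti numbers for $k=2$
\cite[Theorem 4.11]{ES}, which includes the carpets in characteristic $2$.
Raicu and Sam \cite{RS}, extending the method of \cite{AFPRW}, proved the
predicted vanishing for carpets when $p\ge a$; Park \cite{P} gave another proof
for $b\le a+1$. For $2<p<a$ the only Betti tables of these balanced carpets that
we know in the literature come from machine computation. Our main result gives
the values.

\begin{theorem}\label{main}
Let $X_e(a,b)$ have order $k$, and let $1\le i<\min(a,2k-2)$.
\begin{enumerate}
\item Suppose that $i<2p$. If $i\ge\max(p,\,g-1-2p)$ then
$$
\beta_{i,i+2}=\frac{i+2p+2-g}{i+2}\binom{2i+2p+3-g}{p+1}\binom{g-1-2p}{i-p},
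$$
and otherwise $\beta_{i,i+2}=0$.
\item Suppose that $a=b=i+1$, and that $a=p^rc$ with $r\ge 0$ and $c<p^2$. Put
$$
M_j=\frac{a-2j}{a+1}\binom{2a-2j}{a-j-1}\binom{2j}{j-1}\qquad(0<j<a/2).
$$
Then
$$
\beta_{a-1,a+1}=\beta_{a,a+1}
=\sum_{j\equiv a\bmod p^{r+1}}M_j\ -\sum_{j\equiv 0\bmod p^{r+1}}M_j .
$$
\end{enumerate}
\end{theorem}

When $b\le a+1$, the numbers $\beta_{i,i+2}$ with $i<a$ determine all the others
by \eqref{duality}. Thus:

\begin{corollary}\label{table}
If $b\le a+1$, $2k>a+1$ and $2p\ge a$, then Theorem \ref{main}(1) and
\eqref{duality} give the whole Betti table of $X_e(a,b)$. In particular they give
the Betti tables of the carpets $X(a,a)$ and $X(a,a+1)$, and of the canonical
ribbons that are their hyperplane sections, for every $p>(a+1)/2$.
\end{corollary}

For carpets this is the entire non-resonant range. We do not determine the tables
for all $p$ and $k$, and Section~\ref{limits} shows that the obvious extensions
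of the formulas are false.

\subsection*{Three examples}

\noindent{\bf 1)} For the carpet $X(6,6)$ in characteristic $5$, the only nonzero
$\beta_{i,i+2}$ with $i<6$ is $\beta_{5,7}=\frac47\binom{10}{6}=120$, as in the
computation of \cite[Example 4.3]{ES}.
\medbreak

\noindent{\bf 2)} The carpet $X(7,7)$ in characteristic $5$ has Betti table
{\scriptsize
$$
\begin{matrix}
1&.&.&.&.&.&.&.&.&.&.&.&.&.\\
.&78&560&2002&4368&6006&4584&315&8&.&.&.&.&.\\
.&.&.&.&.&8&315&4584&6006&4368&2002&560&78&.\\
.&.&.&.&.&.&.&.&.&.&.&.&.&1
\end{matrix}
$$}

\noindent{\bf 3)} For $X_e(a,a)$ with $2k>a+1$, part (2) gives
{\small
$$
\begin{array}{c|ccccccc}
(a,p)&(3,2)&(4,3)&(5,3)&(6,2)&(6,5)&(7,3)&(7,5)\\ \hline
\beta_{a,a+1}&1&6&10&64&120&495-105=390&315
\end{array}
$$}

\noindent
These are the exponents of $p$ in the determinants tabulated in
\cite[Remark 5.2]{ES}. They are also the Betti numbers found experimentally for
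random curves of genus $2a+1$, as reported there and in \cite{BS}.

\subsection*{What is in this paper}
In Section~\ref{bundle} we write the bigraded pieces of the syzygies as
cohomology groups of a vector bundle on a product of projective spaces. This step
is due to Raicu and Sam \cite{RS} in the case of carpets. In
Section~\ref{reciprocity} we identify the duals of these groups with Ext groups
for $SL_2$. The idea that cohomology of this kind is governed by extensions
between Weyl modules also appears in work of Raicu and VandeBogert \cite{RV}.
In Section~\ref{numbers} we show that in the cases of Theorem~\ref{main} the
Betti number is an Euler characteristic, and we evaluate it.
Section~\ref{limits} contains counterexamples and a question.

\section{Syzygies as Cohomology of a Vector Bundle}\label{bundle}

Let $S_d$ be the space of polynomials of degree at most $d$ in one variable, and
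identify $x_j$ with $x^j\in S_a$ and $y_j$ with $y^j\in S_b$. Put
$$
R_a=\bigoplus_jH^0(\sO_{\PP^1}(ja)),\qquad
\omega_a=\bigoplus_jH^0(\sO_{\PP^1}(ja-2)).
$$
The bilinear equations of $X_e(a,b)$ span $F\cdot(S_{a-2}\otimes S_{b-2})$, where
$F=x^2-e_1xy+e_2y^2$. After rescaling $y$ we may assume that $F=(x-y)(x-ty)$.
The homogeneous coordinate ring $A$ is therefore given by a bigraded exact
sequence
\begin{equation}\label{ses}
0\to\omega_a\otimes\omega_b\xrightarrow{\ F\ }R_a\otimes R_b\to A\to0.
\end{equation}

Through Section~\ref{numbers} we fix $i$ with $1\le i<\min(a,2k-2)$. For
$n,m\ge1$ with $n+m=i+2$, set $V_1=S_n^*$ and $V_2=S_m^*$. Let
$K\subset V_1\otimes V_2$ be the annihilator of $F\cdot(S_{n-2}\otimes S_{m-2})$;
it has dimension $2i+4$. On $\PP^n\times\PP^m$, with Cox ring
$\Sym V_1\otimes\Sym V_2$, define a bundle $\sG$ of rank $i+3$ by
\begin{equation}\label{G}
0\to\sG\to\sV:=(V_1\otimes\sO(-1,0))\oplus(V_2\otimes\sO(0,-1))
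\xrightarrow{\ \epsilon\ }\sO\to0,
\end{equation}
where $\epsilon$ is evaluation. The Koszul differential gives a map
$K\otimes\sO(-1,-1)\to\sG$. We write $\sH$ for its kernel.

\begin{lemma}\label{onto}
The map $K\otimes\sO(-1,-1)\to\sG$ is surjective, so $\sH$ is a vector bundle of
rank $i+1$.
\end{lemma}

\begin{proof}
At the point $(f_1,f_2)\in S_n\times S_m$, the dual map sends the class of
$(h_1,h_2)$ modulo $(f_1,f_2)$ to $h_1(x)f_2(y)-f_1(x)h_2(y)$ modulo $F$. Suppose
that this is zero, and put $\phi_j=h_j/f_j$. Then $\phi_1(x)-\phi_2(y)$ vanishes
along the divisor $F=0$. Setting $x=y$ gives $\phi_1=\phi_2=:\phi$, a rational
function of degree at most $\min(n,m)\le(i+2)/2<k$. If $t\ne1$ then
$\phi(ty)=\phi(y)$, and if $t=1$ then $\phi'=0$. In both cases $\phi$ is a
rational function of $y^k$, so it is constant. Thus $(h_1,h_2)$ is a multiple of
$(f_1,f_2)$.
\end{proof}

\begin{proposition}\label{W}
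Put $\sH'=\sH(a-n+1,b-m+1)$ and $W_{n,m}=H^1(\sH')$. Then $H^j(\sH')=0$ for
$j\ge2$, and
$$
\Tor_i(A,\FF)_{i+2}\cong\bigoplus_{n+m=i+2,\ n,m\ge1}W_{n,m}.
$$
If $W_{n,m}$ vanishes for $(a,b)$, then it vanishes for all larger $a$ and $b$.
\end{proposition}

\begin{proof}
For $j\ge1$ the module $\Tor_j(R_a,\FF)$ lives in degree $j+1$. So does
$\Tor_j(\omega_a,\FF)$ for $0\le j\le a-2$, while $\Tor_{a-1}(\omega_a,\FF)$ lives
in degree $a+1$. As $i<a\le b$, the sequence \eqref{ses} and the K\"unneth formula
show that $\Tor_i(A,\FF)_{i+2}$ is the direct sum of the cokernels of the maps
$$
\Tor_{n-1}(\omega_a,\FF)_n\otimes\Tor_{m-1}(\omega_b,\FF)_m\longrightarrow
\Tor_{n-1}(R_a,\FF)_n\otimes\Tor_{m-1}(R_b,\FF)_m
$$
induced by $F$.

The kernel of $S_a\otimes\sO\to\sO(a)$ on $\PP^1$ is $S_{a-1}\otimes\sO(-1)$.
For $\mathcal B=\sO$ or $\sO(-2)$, the usual description of Koszul cohomology by
kernel bundles identifies $\Tor_{n-1}(\bigoplus_jH^0(\mathcal B(ja)),\FF)_n$,
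functorially in $\mathcal B$, with the kernel of
$$
\textstyle\bigwedge^nS_{a-1}\otimes H^1(\mathcal B(-n))\to
\bigwedge^nS_a\otimes H^1(\mathcal B).
$$
By Hermite reciprocity $\bigwedge^nS_{a-1}=\Sym^{a-n}V_1$, and for
$\mathcal B=\sO(-2)$ this map is the multiplication
$$
\mu_1\colon\Sym^{a-n}V_1\otimes V_1\to\Sym^{a-n+1}V_1;
$$
see \cite[\S3.4]{AFPRW} or \cite[\S2.3]{P}. Define $\mu_2$ in the same way, and
put $N=\Sym^{a-n}V_1\otimes\Sym^{b-m}V_2$. The map induced by $F$ is then
$$
\ker\mu_1\otimes\ker\mu_2\subset N\otimes V_1\otimes V_2\longrightarrow
N\otimes(V_1\otimes V_2)/K .
$$
Since $\mu_1$ and $\mu_2$ are onto, the tensor product of these two-term complexes
identifies $(N\otimes V_1\otimes V_2)/(\ker\mu_1\otimes\ker\mu_2)$ with
$H^0(\sG(a-n+1,b-m+1))$. Hence the cokernel we want is that of
$$
N\otimes K\to H^0(\sG(a-n+1,b-m+1)).
$$
Neither $\sO(a-n,b-m)$ nor, by \eqref{G}, $\sG(a-n+1,b-m+1)$ has higher
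cohomology. This gives the first two assertions. Finally, as $a$ and $b$ vary,
these cokernels are the graded pieces of a module over
$\Sym V_1\otimes\Sym V_2$ that is generated by $V_1\otimes V_2$ in a single
bidegree. This gives the last one.
\end{proof}

\section{A Reciprocity with $SL_2$}\label{reciprocity}

Let $U$ be a vector space with basis $z,w$, and let $G=SL(U)$. This group does
not act on the surface; it acts trivially on $V_1$, $V_2$ and $K$. The rule
$$
v_1\otimes v_2\mapsto(v_1\otimes w)(v_2\otimes z)-(v_1\otimes z)(v_2\otimes w)
$$
sends $K$ to the $G$-invariants of $\Sym(V_1\otimes U)\otimes\Sym(V_2\otimes U)$.
Put
$$
d_1=2i+1-a-n,\qquad d_2=2i+1-b-m,
$$
and let $\bC=\bC_{n,m}$ be the part of bidegree $(d_1,d_2)$ of the Koszul complex
on these invariants. It is a complex of $G$-modules, with
$$
\textstyle\bC^{-l}=\bigwedge^lK\otimes\Sym^{d_1-l}(V_1\otimes U)\otimes
\Sym^{d_2-l}(V_2\otimes U)\qquad(l\ge0).
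$$
We also set
$$
d=d_1+d_2=3i+1-g,\qquad q=g-3-i=2i-2-d .
$$
From $i<a\le b$ we get $d_1\le m-2$ and $d_2\le n-2$, and so $d+2\le i\le q$.

\begin{theorem}\label{recip}
Let $E^s=\Ext^s_G(\Sym^qU,\bC)$ denote hyper-Ext of rational $G$-modules. Then
$$
E^s=0\ \text{ for } s<0,\qquad E^0\cong W_{n,m}^*.
$$
If $a=b=i+1$, then also $E^s=0$ for $s\ge2$.
\end{theorem}

\begin{proof}
By \eqref{G}, $\det\sG=\sO(-n-1,-m-1)$ is the canonical bundle $\omega$. Hence
$\sH^*\cong\bigwedge^i\sH\otimes\omega(2i+4,2i+4)$, and
$(\sH')^*\otimes\omega\cong(\bigwedge^i\sH)(d_1,d_2)$. By Lemma~\ref{onto}, this
bundle, placed in degree $-i$, is quasi-isomorphic to the Koszul complex
$\mathcal C$ with terms
$$
\textstyle\mathcal C^{-l}=\bigwedge^lK\otimes(\Sym^{i-l}\sG)(d_1-l,d_2-l)
\qquad(0\le l\le i).
$$
Serre duality in dimension $i+2$ gives $\mathbb H^s(\mathcal C)=H^{2-s}(\sH')^*$.
By Proposition~\ref{W},
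\begin{equation}\label{hyper}
\mathbb H^1(\mathcal C)=W_{n,m}^*,\qquad
\mathbb H^s(\mathcal C)=0\ \text{ for } s\ne1,2 .
\end{equation}

We now resolve $\mathcal C$ by sums of line bundles. The additive group $\Ga$
acts on the sheaf of algebras $\Sym\sV$ by $v\mapsto v+\lambda\epsilon(v)$.
Locally $\Sym\sV$ is the tensor product of $\Sym\sG$ with the regular
representation. Therefore the Hochschild complex \cite[I.4.14--16]{J} of $\Ga$
with coefficients in $\Sym\sV$ is a right resolution of $\Sym\sG$. We use
normalized cochains, so that its $\tau$-th term is
$$
\Sym\sV\otimes\lambda_1\cdots\lambda_\tau\,\FF[\lambda_1,\dots,\lambda_\tau].
$$
If $\sV$ and the $\lambda_j$ have degree $1$, then this resolution is graded and
is finite in each degree. It is linear over $\Sym\sG$. Substituting it into
$\mathcal C$, we get a bounded complex $\sD$ quasi-isomorphic to $\mathcal C$.
The terms of $\sD$ are sums of line bundles
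\begin{equation}\label{lb}
\sO(d_1-l-j_1,\ d_2-l-j_2),\qquad l,j_1,j_2\ge0,\quad l+j_1+j_2\le i,
\end{equation}
and such a summand occurs only in degrees $\tau-l\ge-l$.

Consider the higher cohomology of \eqref{lb}. A group $H^{n+m}$ contributes to
$\mathbb H^*(\sD)$ in total degree at least $i+2-l\ge2$. A K\"unneth component
$H^n\otimes H^0$ can be nonzero only if $l\le d_2\le n-2$, so it too contributes
in total degree at least $2$. The same holds for $H^0\otimes H^m$. Thus
\begin{equation}\label{compare}
H^s(\Gamma(\sD))\cong\mathbb H^s(\mathcal C)\quad\text{for } s\le1 .
\end{equation}
If $a=b=i+1$, then $d_1-l-j_1\ge m-2-i=-n$, and likewise $d_2-l-j_2\ge-m$. In this
case there is no higher cohomology, and \eqref{compare} holds for all $s$.

It remains to identify $\Gamma(\sD)$. Regard the variables of the Cox ring as
$V_j\otimes z$, and the copies of $V_j$ in $\sV$ as $V_j\otimes w$. Then $\Ga$
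acts through the subgroup $z\mapsto z$, $w\mapsto w+\lambda z$ of $G$. The complex
$\Gamma(\sD)$ is the part of degree $i$ of the normalized Hochschild complex of
$\Ga$ with coefficients in $\bC$, where $z$ has degree $0$ and $w$, $K$ and the
$\lambda_j$ have degree $1$. For the diagonal torus, $z,w,K,\lambda_j$ have
weights $1,-1,0,-2$, so this is the part of weight $d-2i=-q-2$.

Let $B$ be the stabilizer of the line $\FF z$, and $\FF_{q+2}$ its character of
weight $q+2$. The associated line bundle on $G/B=\PP^1$ is $\sO(-q-2)$, whose only
cohomology is $H^1=(\Sym^qU)^*$. By the induction spectral sequence and the tensor
identity \cite[I.4.5, I.4.8]{J},
$$
H^s(\Gamma(\sD))=\mathbb H^s(B,\bC\otimes\FF_{q+2})
=\mathbb H^{s-1}(G,\bC\otimes(\Sym^qU)^*)=E^{s-1}.
$$
The theorem now follows from \eqref{hyper} and \eqref{compare}.
\end{proof}

\section{The Betti Numbers}\label{numbers}

Write $\nabla(\mu)=\Sym^\mu U$ and $\Delta(\mu)=\nabla(\mu)^*$, and let $\chi_\mu$
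be their common character, a Laurent polynomial in $\zeta$. The socle $L(\mu)$ of
$\nabla(\mu)$ is simple and self-dual. The other composition factors have smaller
highest weight. We use the following fact \cite[II.4.13]{J}:
\begin{equation}\label{orth}
\Ext^s_G(\Delta(\mu),\nabla(\nu))=
\begin{cases}\FF&\text{if } s=0\text{ and }\mu=\nu,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
By induction on highest weights it has two consequences for finite dimensional
modules $M$ and $M'$. First, $\Ext^*_G(\Delta(\mu),M)=0$ if all weights of $M$ are
less than $\mu$. Second, $\Ext^*_G(M',M)$ has finite total dimension, and its
Euler characteristic is $\langle\ch M',\ch M\rangle$, for the pairing that makes
the $\chi_\mu$ orthonormal. We put $\ch\bC=\sum_l(-1)^l\ch\bC^{-l}$.

\begin{proposition}\label{euler}
Suppose that $L=\nabla(q)/L(q)$ is simple or zero, and put
$D^s=\Ext^s_G(L,\bC)$. Then $D^s=0$ for $s<0$, and $D^0\cong W_{n,m}^*$. If in
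addition $L\cong\Delta(\mu)$ for some $\mu$, or $a=b=i+1$, then
$$
\dim W_{n,m}=\langle\ch L,\ch\bC_{n,m}\rangle .
$$
\end{proposition}

\begin{proof}
The dual of $0\to L(q)\to\nabla(q)\to L\to0$ is
$$
0\to L\to\Delta(q)\to L(q)\to0.
$$
All weights of $\bC$ are at most $d<q$, so $\Ext_G^*(\Delta(q),\bC)=0$, and
$\Ext^s_G(L(q),\bC)=D^{s-1}$. The first sequence therefore yields exact sequences
$$
D^{s-2}\to D^s\to E^s\to D^{s-1}\to D^{s+1}.
$$
If $s$ is the least index with $D^s\ne0$, then $D^s$ injects into $E^s$, so
$s\ge0$ by Theorem~\ref{recip}. It follows that $D^0=E^0=W_{n,m}^*$.

For the last assertion we must show that $D^s=0$ for $s>0$. Suppose that
$a=b=i+1$, and let $s$ be the greatest index with $D^s\ne0$. Then $E^{s+1}$ maps
onto $D^s$, so $s\le0$ by Theorem~\ref{recip}. Suppose instead that
$L=\Delta(\mu)$. The terms of $\bC$ are sums of tensor products of symmetric powers
of $U$, so they have filtrations by modules $\nabla(\nu)$. They lie in degrees
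$\le0$, and the vanishing follows from \eqref{orth}.
\end{proof}

The sum of the characters of the $\bC_{n,m}$ turns out to depend only on $i$
and $g$.

\begin{lemma}\label{character}
We have
$$
\sum_{n+m=i+2}\ch\bC_{n,m}=\sum_{\substack{\mu+2j=d\\ \mu,j\ge0}}
\frac{\mu+1}{i+2}\binom{i+2+\mu}{\mu+j+1}\binom{i-\mu}{j}\,\chi_\mu .
$$
\end{lemma}

\begin{proof}
Let $f(X)=(1-\zeta X)(1-\zeta^{-1}X)$, and put $u=X/f(X)$ and $v=Y/f(Y)$. Then
$\ch\bC_{n,m}$ is the coefficient of $X^{2i+1-a}Y^{2i+1-b}$ in
$$
\frac{(1-XY)^{2i+4}}{f(X)f(Y)}\,u^nv^m .
$$
Both exponents $2i+1-a$ and $2i+1-b$ are at most $i$. So this coefficient is zero
for $(n,m)=(i+2,0)$ or $(0,i+2)$, and we may include these terms. Since
$u-v=(X-Y)(1-XY)/f(X)f(Y)$, the sum of the series is
$$
(1-XY)^{2i+3}\,\frac{u^{i+3}-v^{i+3}}{X-Y}.
$$
Write $f(X)^{-i-3}=\sum h_sX^s$, with $h_s=0$ for $s<0$. For integers
$r,s\le i$, the coefficient of $X^rY^s$ in the last fraction is $h_{r+s-i-2}$;
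both are zero if $r$ or $s$ is negative. Hence
$$
\sum\ch\bC_{n,m}=\sum_l(-1)^l\binom{2i+3}{l}h_{d-2l}.
$$
This is the part of degree $d$ of
$$
\Theta=\frac{(1-XY)^{2i+3}}{(1-X)^{i+3}(1-Y)^{i+3}},
$$
evaluated at $X=\zeta$, $Y=\zeta^{-1}$. The multiplicity of $\chi_\mu$ in it, for
$\mu=d-2j$, is the coefficient of $X^{\mu+j+1}Y^j$ in $(X-Y)\Theta$.

Put $H=(1-X)(1-Y)\Theta$. Then
$$
(X\partial_X-Y\partial_Y)H=(i+2)(X-Y)\Theta.
$$
By the Pfaff--Saalsch\"utz summation (see \cite{GS}), the coefficient of $X^rY^s$
in $H$ is
\begin{multline*}
\sum_l(-1)^l\binom{2i+3}{l}\binom{i+1+r-l}{r-l}\binom{i+1+s-l}{s-l}\\
=\binom{i+1+r-s}{r}\binom{i+1+s-r}{s}.
\end{multline*}
Taking $r=\mu+j+1$ and $s=j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Steinberg's tensor product theorem \cite[II.3.17]{J}, if $\mu=\sum\mu_sp^s$ is
the expansion in base $p$ then $\ch L(\mu)=\prod\chi_{\mu_s}(\zeta^{p^s})$.
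Comparing characters, we see that $\nabla(p^rc-1)$ is simple for $1\le c\le p$,
and that for $1\le\alpha,\gamma<p$,
\begin{equation}\label{two}
\chi_{p^r(\alpha p+\gamma)-1}
=\ch L(p^r(\alpha p+\gamma)-1)+\ch L(p^r(\alpha p-\gamma)-1).
\end{equation}

(1) Put $\mu=2p-2-q=i+2p+1-g$. If $q\le p-1$ or $q=2p-1$, then $\nabla(q)$ is
simple, and every $W_{n,m}$ vanishes by Proposition~\ref{euler}. If $q>2p-1$, we
can lower $a$ and $b$, keeping $i<a\le b$, until $q=2p-1$. This is possible because
$a=b=i+1$ gives $q=i\le2p-1$. The $W_{n,m}$ then vanish by the last assertion of
Proposition~\ref{W}. In all these cases $i<p$ or $\mu<0$, as the statement
requires.

If $p\le q\le2p-2$, then \eqref{two} shows that $L=L(\mu)=\Delta(\mu)$. By
Propositions \ref{W} and \ref{euler}, $\beta_{i,i+2}$ is the coefficient of
$\chi_\mu$ in Lemma~\ref{character}. Here $j=(d-\mu)/2=i-p$. The coefficient is
zero for $i<p$, and is the stated product for $i\ge p$.

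(2) Now $q=a-1$ and $d=a-3$. By Lemma~\ref{character} the coefficient of
$\chi_{a-1-2j}$ is $M_j$. If $c<p$ or $p\mid c$, then $\nabla(q)$ is simple and
both sides of the formula are zero. Otherwise $c=\alpha p+\gamma$ as in
\eqref{two}, and $L=L(p^r(\alpha p-\gamma)-1)$. Since
$\alpha p-\gamma=(\alpha-1)p+(p-\gamma)$, repeated use of \eqref{two} writes
$\ch L$ as the alternating sum of the $\chi_{p^r\nu-1}$, where $\nu$ runs through
the positive terms of
$$
\alpha p-\gamma,\quad(\alpha-2)p+\gamma,\quad(\alpha-2)p-\gamma,\quad
(\alpha-4)p+\gamma,\ \dots
$$
Write $p^r\nu=a-2j$. The terms with sign $+$ correspond to the $j\equiv a$, and
those with sign $-$ to the $j\equiv0$ modulo $p^{r+1}$, with $0<j<a/2$.
Propositions \ref{W} and \ref{euler} give the formula.
\end{proof}

\section{Counterexamples and a Question}\label{limits}

One might hope that the last formula of Proposition~\ref{euler} holds whenever $L$
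is simple. This would give all the numbers in Theorem~\ref{main} for $p^2>g$.
It is false.

\begin{example}
Take $p=3$, $(a,b)=(7,8)$, $i=6$ and $k\ge5$. Then $q=7$ and $d=3$, and $L=L(3)$
is the Frobenius twist of $U$, with character $\chi_3-\chi_1$. By
Lemma~\ref{character} the expected value of $\beta_{6,8}$ is $165-105=60$. The
sequence $0\to\Delta(1)\to\Delta(3)\to L\to0$ shows that $D^s=0$ for $s\ge2$, so
$\dim W_{n,m}\ge\langle\ch L,\ch\bC_{n,m}\rangle$ for all $(n,m)$. For
$(n,m)=(3,5)$ we have $\bC=\Sym^3(V_1\otimes U)$ with $\dim V_1=4$. The pairing
is $20-20=0$, but the cubes span four copies of $L$. Hence $\beta_{6,8}\ge64$.
\end{example}

Without the hypothesis on $a$ in Theorem~\ref{main}(2), the middle Betti number
need not be the exponent of $p$ in the determinant of \cite[Remark 5.2]{ES}.

\begin{example}
Take $p=2$, $a=b=5$, $i=4$ and $k\ge4$, so that $q=4$ and $d=2$. Each $\bC_{n,m}$
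is quasi-isomorphic to a module $M$ with weights at most $2$. A map
$\Sym^4U\to M$ factors through $\Sym^4U/\langle z^4,w^4\rangle=\Delta(2)$, and
$\Hom_G(\Delta(2),M)$ is the weight space $M_2$. Theorem~\ref{recip} and
Lemma~\ref{character} give $\beta_{5,6}=28$, whereas the exponent is $46$.
\end{example}

Finally we turn to resonance. Suppose that $t\ne1$ has order $k<a$. Then
$X_e(a,b)$ lies on the scroll $Y$ of \cite[Theorem 4.12]{ES}, whose bilinear
equations are the multiples of $x^k-y^k$. For $k=2$, \cite[Theorem 4.11]{ES} shows
that $X_e(a,b)$ and $Y$ have the same $\beta_{\ell,\ell+1}$ for all $\ell\ge b$.
By \eqref{duality} this is the range $i<a$. For $k\ge3$ the equality fails, even
in characteristic $0$ and at a distance from $b$ proportional to $a$. Bopp
\cite{B} found a similar phenomenon for $5$-gonal curves.

\begin{proposition}
Suppose that $t$ is a primitive $k$-th root of unity, $k\ge3$, in a field of any
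characteristic. If $r\ge1$ and $a\ge3kr-2$, then
$\beta_{\ell,\ell+1}(X_e(a,b))>\beta_{\ell,\ell+1}(Y)$ for $\ell=b+(k-2)r-1$.
\end{proposition}

\begin{proof}
Put $M=2(k-1)r-1$ and $N=b+1-kr$, so that $M+N=\ell+1$. Consider pairs of
polynomials $\phi,\psi$ in $u_1,\dots,u_M,v_1,\dots,v_N$, of degree at most $a+1-M$
in each $u_j$ and at most $kr$ in each $v_j$. We require $\phi$ to be symmetric in
$u_2,\dots,u_M$ and in the $v_j$, and $\psi$ to be symmetric in the $u_j$ and in
$v_2,\dots,v_N$. After multiplication by the Vandermonde determinants of the $u_j$
and of the $v_j$, such a pair is a chain of bidegree $(M,N)$ in
$A_1\otimes\bigwedge^\ell A_1$. With the appropriate sign convention, it is a
Koszul boundary if and only if $\phi=\psi$, and a cycle if and only if
$F(u_1,v_1)$ divides $\phi-\psi$. If its class comes from $Y$, then
$u_1^k-v_1^k$ divides $\phi-\psi$.

Let $\eta(T)=\prod(T-u_j)$. Choose $\theta(T)\ne0$, of degree at most $2r-1$, so
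that $T\eta\theta$ contains none of the monomials
$T^k,T^{2k},\dots,T^{(2r-1)k}$. These are $2r-1$ linear conditions on $2r$
unknowns. By Cramer's rule we may take the coefficients of $\theta$ to be
symmetric polynomials of degree at most $2r-1$ in each $u_j$. Since
$T\eta\theta$ has degree less than $2kr$, we can write
$$
T\eta(T)\theta(T)=f(t^{-1}T)-f(T),\qquad f=f_0-T^{kr}f_1,
$$
where $f_0$ and $f_1$ have degree less than $kr$ in $T$, and are symmetric of
degree at most $2r$ in each $u_j$. Put
$$
\sigma=\sum f_1(u_j)+\sum f_1(v_j),\qquad
\phi=f(u_1)+u_1^{kr}\sigma,\qquad \psi=f(v_1)+v_1^{kr}\sigma .
$$
The terms $u_1^{kr}f_1(u_1)$ in $\phi$ and $v_1^{kr}f_1(v_1)$ in $\psi$ cancel.
So the degree bounds hold, because $(k+2)r\le a+1-M$.

Modulo $u_1^k-v_1^k$ we have $\phi-\psi\equiv f(u_1)-f(v_1)$. This vanishes for
$v_1=u_1$ and for $v_1=t^{-1}u_1$, so the pair is a cycle. If it also vanished for
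$v_1=t^{-2}u_1$, then $\theta$ would vanish at $t^{-1}u_1$, and by symmetry at all
$t^{-1}u_j$. That is impossible, since $M>2r-1$. Thus the class does not come from
$Y$. The linear strand of $Y$ injects into that of $X_e(a,b)$, and the inequality
follows.
\end{proof}

Theorem~\ref{main} concerns the surfaces $X_e(a,b)$ and their hyperplane sections.
It gives no lower bound for general curves, but the third example of the
introduction suggests the following.

\begin{question}
Let $a=p^rc$ with $c<p^2$. Is $\beta_{a,a+1}$ of a general canonical curve of genus
$2a+1$ in characteristic $p$ given by the formula of Theorem~\ref{main}(2)?
\end{question}

\end{document}
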